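# Classification of partially hyperbolic endomorphisms with one-dimensional centre

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partially hyperbolic endomorphisms with one-dimensional centre on closed manifolds of any dimension. Suppose such a map has no periodic centre repeller, which is the case if it is transitive or conservative. We show that, up to a finite cover and an iterate, it has the homotopy type of an algebraic map on a nilmanifold or on the suspension of a nilmanifold. It is dynamically coherent and leaf conjugate to this map, except possibly when the latter is an expanding map of a nilmanifold of step at least three. Examples show that neither the hypothesis nor the exception can be removed.

**Keywords:** Partial hyperbolicity, Non-invertible dynamics, Dynamical coherence, Polynomial growth.

## 1. Introduction

A partially hyperbolic endomorphism of $\mathbb T^2$ either has a periodic centre annulus or is leaf conjugate to a linear map. This theorem of Hall and Hammerlindl [HH22a] followed the hyperbolic case [HH21] and the incoherent examples of [HSW19, HH21, HH22b]. Andersson and Ranter [AR25] have since shown that absolute partial hyperbolicity excludes the annuli.

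In higher dimensions, classifications on arbitrary manifolds are known at two extremes. Expanding maps are algebraic, by work of Shub, Franks and Gromov [Shu69, Fra70, Gro81]. Diffeomorphisms with an unstable bundle of codimension one live on tori, by Franks and Newhouse [Fra70, New70] in the Anosov case and by Zhang [Zha22] in general. Here we treat local diffeomorphisms in every dimension, with no assumption on the fundamental group, the homotopy class, or the integrability of the centre.

Let $M$ be a closed connected manifold of dimension $n\ge2$, and let $f:M\to M$ be a $C^1$ local diffeomorphism. In this paper $f$ is *partially hyperbolic* if there are a continuous invariant line field $E^c$ and $k\geq1$ such that
$$\|Df^kv\|>\max\{1,\|Df^k|_{E^c(x)}\|\}$$
for all $x$ and all unit vectors $v\in T_xM/E^c(x)$. Equivalently, an iterate has an unstable cone family of dimension $n-1$. It is *absolutely* partially hyperbolic if the right side can be replaced by its maximum over $x$.

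A *centre curve* is a complete $C^1$ curve tangent to $E^c$. The map is *dynamically coherent* if it has an invariant foliation by centre curves, and $E^c$ is *uniquely integrable* if only one centre curve passes through each point. A *leaf conjugacy* between coherent maps $f$ and $g$ is a homeomorphism $h$ taking centre leaves to centre leaves, with $h(f(c))=g(h(c))$ for each leaf $c$.

A *periodic centre repeller* is a non-empty compact set $K\ne M$ which is a union of centre curves and satisfies $f^{-p}(K)=K$ for some $p\ge1$. These sets take over the role of periodic centre annuli: the preimages of the boundary of such an annulus accumulate on one. We will see that there are only finitely many, and that transitive and volume preserving maps have none.

There are two kinds of algebraic *model* $\Phi:M_\Phi\to M_\Phi$.

- A *nilmanifold model* is induced on $\Gamma\backslash N$ by an automorphism of a simply connected nilpotent Lie group $N$. Its derivative has a simple eigenvalue $\lambda>0$, and all other eigenvalues have modulus greater than $\max\{1,\lambda\}$. The centre leaves are the cosets of the one-parameter subgroup belonging to $\lambda$.
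- A *suspension model* is a map $(x,s)\mapsto(Ax,s)$ on the mapping torus of a nilmanifold automorphism $B$, where $A$ is an expanding endomorphism commuting with $B$. The centre leaves are the orbits of the suspension flow, and we set $\lambda=1$. These are non-invertible analogues of the AB-prototypes of [Ham17].

Our first result determines the manifold and the homotopy class.

**Theorem A.** *Let $f$ be partially hyperbolic with no periodic centre repeller. After passing to a finite cover and an iterate, there are a model $\Phi$ and a homotopy equivalence $q:M\to M_\Phi$ with $qf\simeq\Phi q$. On the universal cover, $q$ takes every centre curve to within a uniform distance of a centre leaf of $\Phi$.*

The main result is the classification up to leaf conjugacy.

**Theorem B.** *In the setting of Theorem A, $E^c$ is uniquely integrable and $f$ is leaf conjugate to $\Phi$, except possibly when $\Phi$ is an expanding map of a nilmanifold of step at least three. In that case the conclusion holds if and only if $f$ is dynamically coherent, and it holds whenever $f$ is absolutely partially hyperbolic.*

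**Corollary C.** *Let $f$ be partially hyperbolic and either transitive or volume preserving. More generally, let it have no periodic centre repeller.*

1. *$M$ is aspherical and $\pi_1(M)$ is virtually polycyclic.*
2. *If $\dim M=3$, then up to a finite cover and an iterate $f$ is leaf conjugate to a model.*
3. *If $M=\mathbb T^n$, then the linearisation of $f$ is partially hyperbolic, and $f$ itself is leaf conjugate to it.*

Both restrictions in these theorems reflect phenomena that do not occur on surfaces.

**Theorem D.**

1. *For every closed orientable surface $\Sigma$ of genus at least two, $\Sigma\times S^1$ admits a smooth partially hyperbolic endomorphism.*
2. *A four-dimensional nilmanifold of step three admits a smooth partially hyperbolic endomorphism which is transitive and dynamically incoherent.*

We do not classify the maps which have periodic centre repellers. The first example shows that they need not be algebraic in any sense.

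The proofs on $\mathbb T^2$ use branching foliations and the Poincaré–Bendixson theorem. We use instead the curves tangent to a cone about $E^c$, in the spirit of Sullivan [Sul76]. Large unstable discs give closed currents, as in Plante [Pla75]; Hiraide [Hir01] used such currents to reprove the Franks–Newhouse theorem. We also adapt the Franks semiconjugacy [Fra70] and the length versus volume argument of [BBI04].

Section 2 studies periodic centre repellers. In their absence, Section 3 constructs a height function which $f$ scales by a factor $\lambda$. Section 4 controls the growth of $\pi_1(M)$; the hardest case is $\lambda=1$, where we shorten paths by averaging over inverse branches. Section 5 identifies the model. Theorems A and B and Corollary C are proved in Section 6, and Theorem D in Section 7.

## 2. Periodic centre repellers

In this section we show that, without periodic centre repellers, the preimages of any long curve close to the centre direction become dense.

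Let $\Gamma=\pi_1(M)$ act on the universal cover $\tilde M$. Fix a lift $F$ of $f$, define $\varphi:\Gamma\to\Gamma$ by $F\gamma=\varphi(\gamma)F$, and let $d$ be the number of sheets of $f$. The letter $C$ denotes constants which may change from line to line.

After replacing $f$ by an iterate, there are $\sigma>1$ and a narrow open cone family $\mathcal C$ about $E^c$ with two properties. First, $Df^{-1}$ maps the non-zero vectors of $\overline{\mathcal C}$ into $\mathcal C$. Second, $Df$ expands the bundle $TM/E^c$, and the vectors outside $\mathcal C$, by more than $\sigma$. In the absolute case we also take $\sigma>\max\|Df|_{E^c}\|$.

A piecewise $C^1$ curve is *vertical* if it is tangent to $\mathcal C$ and does not turn back at its corners. It is *steep* if, in addition, it is tangent to $Df^{-1}(\overline{\mathcal C})$. A $C^1$ hypersurface is *horizontal* if its tangent spaces miss $\mathcal C$. Preimages of vertical curves are steep. Images of horizontal hypersurfaces are horizontal, and $f$ expands lengths in them by at least $\sigma$.

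We will use two local facts. For each $r>0$ there is $\varepsilon>0$ such that:

- either end of a steep arc of length at least $r$ can be moved by up to $\varepsilon$, keeping the arc vertical;
- a steep curve which passes within $\varepsilon$ of $x$, and continues for length $r$ on both sides, meets every horizontal disc of intrinsic radius $r$ centred at $x$.

**Lemma 2.1.** *There is $\delta>0$ such that if $c\subset\tilde M$ is a centre curve and $\operatorname{dist}(y,c)\le\delta$, then*
$$\operatorname{dist}(F^{-1}y,F^{-1}c)\le\sigma^{-1}\operatorname{dist}(y,c).$$

*Proof.* Write $y=\exp v$, where $v$ is based at a point of $c$ locally closest to $y$, so that $v\perp E^c$. The component of $DF^{-1}v$ perpendicular to $E^c$ is shorter than $\sigma^{-1}\|v\|$ by a definite factor. Over distances $O(\|v\|)$, the curve $F^{-1}c$ follows its tangent line up to an error $o(\|v\|)$. All errors are uniform by compactness. ∎

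**Proposition 2.2.** *There are finitely many periodic centre repellers, and there are none if every point is non-wandering. If there are none, then for each $\varepsilon>0$ there are $k\ge1$ and $\ell$ such that $f^{-k}(\alpha)$ is $\varepsilon$-dense for every vertical arc $\alpha$ of length $\ell$.*

*Proof.* Let $\mathcal K$ be the space of non-empty compact unions of centre curves, with the Hausdorff metric. It is compact by the Arzelà–Ascoli theorem. By Lemma 2.1, the map $f^{-1}:\mathcal K\to\mathcal K$ contracts distances of size at most $\delta$ by $\sigma^{-1}$. Hence distinct periodic points are more than $\delta$ apart, and so there are finitely many. Also, every orbit returns $\delta$-close to itself, and therefore converges to a periodic orbit.

If $f^{-p}K=K\neq M$, then Lemma 2.1 shows that the points close to $K$ but outside it wander under $f^p$. This is impossible if $f$ is non-wandering, because the recurrent points of $f$ are then dense, and they are recurrent for $f^p$.

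Now suppose that $M$ is the only periodic point in $\mathcal K$. It attracts all of $\mathcal K$, and uniformly so by compactness. Thus for some $j$, the set $f^{-j}(c)$ is $\varepsilon/2$-dense for every centre curve $c$. If $m$ and then $\ell$ are large, each component of $f^{-m}(\alpha)$ is long and almost tangent to $E^c$. Such arcs subconverge to centre curves, so $k=j+m$ works for large $m$ and $\ell$. ∎

**Corollary 2.3.** *Suppose $f$ has no periodic centre repeller.*

(a) *For each $r>0$ there are $k$ and $\ell$ such that, for every vertical arc $\alpha$ of length $\ell$, the set $f^{-k}(\alpha)$ meets every horizontal disc of radius $r$.*

(b) *If $E^c$ has an $f$-invariant orientation, then any point of $M$ can be joined to any other by an upward vertical curve of uniformly bounded length.*

*Proof.* For (a), apply Proposition 2.2 to the middle part of $\alpha$.

For (b), close up a recurrent orbit of a smooth vertical flow to obtain a closed vertical curve. Its preimages are closed steep curves, and they are $\varepsilon$-dense. Perturbing them, we see that every point lies on a closed vertical curve. The relation of lying on a common closed vertical curve then has open equivalence classes, so there is only one class. The bound on length follows from compactness. ∎

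## 3. A height function

In this section we find the linear part of $f$ in the centre direction, before anything is known about $\Gamma$.

Suppose for the moment that $M$ and $E^c$ are oriented and that $f$ preserves the orientation of $E^c$. Vertical curves are then always traversed upwards. For points of $\tilde M$, write $x\preceq y$ if $x=y$ or a vertical curve runs from $x$ to $y$. Fix a smooth upward vertical vector field $X$ on $M$.

A closed 1-form, or a closed current of degree one, is *positive* if it is non-negative on the upper half of $\mathcal C$. Positive currents have measure coefficients, and those whose pairing with $X$ is $1$ form a compact set. The transfer operator
$$(P\omega)_x=\frac1d\sum_{f(y)=x}\omega_y\circ(Df_y)^{-1}$$
acts on currents and induces $(f^*)^{-1}$ on $H^1(M;\mathbb R)$.

If $T$ is positive, then $PT$ is non-negative on a strictly larger cone family. De Rham regularisation, which averages pullbacks by diffeomorphisms $C^1$-close to the identity, therefore turns $PT$ into a smooth positive form in the same class. This form is non-zero if $T$ is, and is supported near $f(\operatorname{supp}T)$.

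**Lemma 3.1.**

(a) *Let $D$ be a small smooth horizontal disc. Every neighbourhood of the closure of $\bigcup_k f^k(D)$ supports a non-zero smooth positive form.*

(b) *Suppose $f$ has no periodic centre repeller, and let $\omega\neq0$ be a smooth positive form. There are $k,\ell$ and $c>0$ such that $\int_\alpha P^k\omega\ge c$ for every vertical arc $\alpha$ of length $\ell$.*

*Proof.* (a) Let $D_r$, $\frac12\le r\le1$, be concentric discs in $D=D_1$. Let $v_k(r)$ be the volume of $f^k(D_r)$, counted with multiplicity. Since $v_k(1)/v_k(\frac12)\le C^k$, there is $r$ with $v_k'(r)\le Ck\,v_k(r)$. By the coarea formula, $f^k(\partial D_r)$ has volume at most $Ck\sigma^{-k}v_k(r)$. The normalised currents of integration over these discs $f^k(D_r)$ therefore subconverge to a non-zero closed positive current. Apply $P$ and regularise.

(b) Near a point where $\omega\ne0$, the level sets of a local primitive contain horizontal discs of a fixed radius, for an interval $J$ of levels. By Corollary 2.3(a), $f^{-k}(\alpha)$ meets all of them. Hence
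$$\int_\alpha P^k\omega=d^{-k}\int_{f^{-k}\alpha}\omega\ge d^{-k}|J|. \qquad ∎$$

Call a finite regular cover $M'=\tilde M/\Gamma'$ *admissible* if $\varphi^{-1}(\Gamma')=\Gamma'$. Then $f$ lifts to a map $f'$, and an iterate of $f'$ commutes with the deck group $Q=\Gamma/\Gamma'$. The orientation covers of $M$ and $E^c$ are admissible. The next lemma assumes no orientations, and its last step is in the spirit of [BNS87].

**Lemma 3.2.** *If $f$ has no periodic centre repeller, then neither does its lift to an admissible cover.*

*Proof.* Suppose $f'$ has such a repeller $K$. Passing to a further cover and an iterate, we may assume that $M'$ and $E^c$ are oriented, that $f'$ preserves the orientation of $E^c$ and commutes with $Q$, and that $f'^{-1}K=K$.

Choose a minimal non-empty intersection $W\subset M'\setminus K$ of $Q$-translates of $M'\setminus K$. Its distinct translates $W=W_1,\dots,W_m$ are open, invariant and pairwise disjoint. By Lemma 2.1, the forward orbit of a compact subset of $W$ stays in a compact subset of $W$. So Lemma 3.1(a) gives a non-zero smooth positive form $\omega$ supported in $W$.

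Add the $Q$-translates of $P^k\omega$, each with the sign that makes it positive. Repeat the proof of Lemma 3.1(b), applying Corollary 2.3(a) in $M$. For suitable $k$ and $\ell$, the sum has integral bounded below by a positive constant on vertical arcs of length $\ell$. After smoothing, it equals $\sum\omega_i$, with $\omega_i$ closed and supported in $W_i$. The classes $[\omega_i]$ are permuted up to sign by $Q$, and their sum is non-zero, so $[\omega_1]\neq0$.

Let $u_i$ be a primitive of $\omega_i$ on $\tilde M$, and let $u=\sum u_i$. A long time average $\bar u$ of $u$ along the flow of $X$ satisfies $X\bar u>0$, and $\bar u-u$ is bounded. Thus $\tilde M$ is the product of a level set of $\bar u$ with $\mathbb R$, and each set $\{\bar u>T\}$ is connected.

Let $c$ be a lift of a centre curve in $K$. Then $u_1$ is constant on $c$, and takes a different value on some deck translate $c'$. Choose a regular value of $u_1$ between the two. Since $\tilde M$ is simply connected, some component $\Sigma$ of this level set separates $c$ from $c'$. It lies over $W_1$, so every $u_i$ is constant on $\Sigma$. But $\bar u\to\infty$ along both $c$ and $c'$, so they can be joined within $\{\bar u>T\}$ for any $T$. This is a contradiction. ∎

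From now until Section 7, we assume that $f$ has no periodic centre repeller. By Lemma 3.2 we may pass freely to admissible covers and iterates, so we assume the orientations above. Fix $o\in\tilde M$ and define the semigroup
$$\Gamma^+=\{\gamma\in\Gamma:o\preceq\gamma o\}.$$

It generates $\Gamma$ as a group. Indeed, every loop is homotopic to a concatenation of vertical arcs and their reverses. For each endpoint $x$ of these arcs, Corollary 2.3(b) gives vertical paths $\alpha_x$ from the base point to $x$ and $\beta_x$ back. If $e$ is a vertical arc from $x$ to $y$, then $\alpha_xe\alpha_y^{-1}=(\alpha_xe\beta_y)(\alpha_y\beta_y)^{-1}$.

**Proposition 3.3.** *The map $f^*$ on $H^1(M;\mathbb R)$ has a simple eigenvalue $\lambda>0$, and all its other eigenvalues have larger modulus. An eigenvector $\chi$ for $\lambda$ is represented by a smooth form which is strictly positive on the upper half of $\overline{\mathcal C}\setminus0$.*

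*Moreover, let $\bar X\in H_1(M;\mathbb R)$ satisfy $f_*\bar X=\lambda\bar X$ and $\chi(\bar X)=1$. Then $\bar X$ lies in the interior of the convex cone spanned by $\Gamma^+$.*

*Proof.* Let $\mathcal U$ be the cone of classes of positive currents. Let $\mathcal V\subset\mathcal U$ be the open cone of classes of smooth strictly positive forms. Both are preserved by $P$, and $0\notin\mathcal V$.

We claim that if $T\neq0$ is positive, then $P^k[T]\in\mathcal V$ for large $k$. By Lemma 3.1(b), some $P^k[T]$ contains a positive form with integral at least $c>0$ on vertical arcs of length $\ell$. Let $U$ be its primitive on $\tilde M$, and put
$$u(x)=\inf\{U(y)-(c/\ell)\operatorname{length}(\alpha)\},$$
where $\alpha$ ranges over vertical arcs from $x$ to any point $y$. Then $u-U$ is bounded, $\Gamma$-invariant and upper semicontinuous. Also, $u$ increases at rate at least $c/\ell$ along vertical curves. Regularising $P\,du$ proves the claim.

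In particular, non-zero positive currents have non-zero classes. By compactness, $\mathcal U$ is closed and contains no line, and by Lemma 3.1(a) it is non-trivial. The Perron–Frobenius theorem for cones now gives a simple, strictly dominant eigenvalue $\lambda^{-1}>0$ of $P$, with an eigenvector $\chi\in\mathcal V$. It also gives $\eta(\bar X)>0$ for every non-zero $\eta\in\mathcal U$.

Finally, suppose that $\eta\ne0$ is non-negative on $\Gamma^+$. Let $v(x)$ be the supremum of $\eta(\gamma)$ over those $\gamma$ for which a non-constant vertical curve runs from $\gamma o$ to $x$. It is finite by Corollary 2.3(b), lower semicontinuous and non-decreasing for $\preceq$, and $v\circ\gamma=v+\eta(\gamma)$. So $\eta=[dv]\in\mathcal U$, and $\eta(\bar X)>0$. This proves the last statement. ∎

Let $H:\tilde M\to\mathbb R$ be a primitive of the strictly positive form, with $H(o)=0$. We call $H$ the *height*. It satisfies
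$$H\circ\gamma=H+\chi(\gamma),\qquad H\circ F=\lambda H+O(1).$$
The length of a vertical arc is comparable to the height it gains.

Normalise $X$ so that $dH(X)=1$. The level sets $S_s=\{H=s\}$ are horizontal, and the flow of $X$ identifies $\tilde M$ with $S_0\times\mathbb R$. Every complete vertical curve meets each $F^k(S_s)$ exactly once. We record two further facts.

**(H1)** On $\{|H|\le h\}$, projection along $X$ to $S_0$ increases lengths by a factor of at most $e^{C(1+h)}$. On a horizontal hypersurface, it also decreases them by at most this factor.

**(H2)** There is $C_0$ such that, if $v$ is non-decreasing for $\preceq$ and $v\circ\gamma=v+\chi(\gamma)$, then $v-H$ has oscillation at most $C_0$.

For (H2), given $x$ and $y$, Corollary 2.3(b) provides $\gamma$ with $x\preceq\gamma y$ and $H(\gamma y)-H(x)\le C_0$. Then $v(x)-H(x)\le v(y)-H(y)+C_0$.

**Lemma 3.4.** *$M$ is aspherical. In particular, $\Gamma$ is torsion-free.*

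*Proof.* Let $Z\subset\tilde M$ be the image of a sphere of dimension at least two, and cover it by finitely many $\delta$-balls. By Lemma 2.1, $F^{-k}Z$ lies within $\sigma^{-k}\delta$ of a fixed number of centre curves. Since $H$ increases along them, each of these is near a given unit ball only along an arc of bounded length.

Lift a smooth triangulation of $M$. For every $\varepsilon\in[\sigma^{-k},1]$, the part of $F^{-k}Z$ in any simplex can be covered by $C/\varepsilon$ balls of radius $\varepsilon$, with $C$ independent of $k$. So for large $k$, every $n$-simplex has a point at a definite distance from $F^{-k}Z$ and from the boundary. Radial projection from these points pushes $F^{-k}Z$ into the $(n-1)$-skeleton. It is uniformly Lipschitz on this set, so the covering property persists with a larger $C$. Repeating, we homotope the sphere into the 1-skeleton, where it is null-homotopic. ∎

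## 4. Growth of the fundamental group

In this section we prove the following.

**Proposition 4.1.** *If $\lambda\ne1$, then $\Gamma$ is virtually nilpotent. If $\lambda=1$, then $\Gamma_0=\ker\chi$ is finitely generated and virtually nilpotent.*

We use Gromov's theorem that groups of polynomial growth are virtually nilpotent [Gro81]. We also use Grigorchuk's extension [Gri88]: a finitely generated cancellative semigroup of polynomial growth has a group of left quotients, and this group is virtually nilpotent.

*Proof for $\lambda>1$.* Choose finitely many elements of $\Gamma^+$ which generate $\Gamma$. If $\gamma$ is a product of at most $R$ of them, without inverses, then a vertical curve of height $O(R)$ joins $o$ to $\gamma o$. Take $k=O(\log R)$ with $\lambda^k\ge R$. The image of this curve under $F^{-k}$ is vertical and has bounded height. So all the points $F^{-k}\gamma o$ lie in a ball of bounded radius. They are $C^{-k}$-separated, so their number is polynomial in $R$. Grigorchuk's theorem applies. ∎

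*Proof for $\lambda<1$.* All the hypersurfaces $F^k(S_0)$ lie in a fixed slab $\{|H|\le C\}$. By (H1), $F^k$ followed by projection along $X$ is a diffeomorphism of $S_0$ which expands lengths by factors between $\sigma^k/C$ and $C^k$. A ball of radius $\sigma^k/C$ in $S_0$ thus lies in the image of a unit ball. Hence $S_0$ has polynomial volume growth, uniformly in the centre of the ball.

Now consider the ball of radius $R$ about $o$ in $\tilde M$, and take $k=O(\log R)$ with $\lambda^kR\le1$. Its image under $F^k$ lies in a fixed slab, and projects into a ball of radius $C^kR$ in $S_0$. The Jacobian of $F^k$ is at least $C^{-k}$, so $\tilde M$ has polynomial volume growth. ∎

For the rest of the section, let $\lambda=1$. Then $\chi$ is a multiple of a rational class, and we rescale so that $\chi(\Gamma)=\mathbb Z$. The group $\Gamma_0$ acts cocompactly on the connected manifold $S_0$, so it is finitely generated. Now $\Gamma$ may grow exponentially, and $F^k(S_0)$ may spread over a range of heights comparable to $k$. Neither argument above applies.

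Choose representatives $g_1,\dots,g_d\in\Gamma_0$ for $\Gamma/\varphi(\Gamma)$. A *branch of depth $k$* is a composition $G$ of $k$ of the maps $F^{-1}g_i^{-1}$. Branches preserve $\preceq$ and change heights by $O(k)$. The $d^k$ points $Gx$ project onto the $f^k$-preimages of the projection of $x$. It follows that the mean, the maximum and the minimum of $H\circ G$ over branches of depth $k$ all satisfy the hypotheses of (H2).

In particular, the mean is $H-c_k+O(1)$ for some constants $c_k$. These satisfy $c_{k+j}=c_k+c_j+O(1)$, so $c_k=k\bar t+O(1)$ for some $\bar t$. Take a pointwise Banach limit of the means plus $k\bar t$. This gives a function $H^*$, non-decreasing for $\preceq$, with
$$|H^*-H|\le C_1,\qquad \operatorname{mean}_G H^*(Gx)=H^*(x)-k\bar t. \tag{4.1}$$

The next lemma says that one branch brings together all vertical curves descending from a given point.

**Lemma 4.2.** *Given $\ell,\varepsilon>0$, the following holds for all large $k$ and all $x$. Let $G$ maximise $H(Gx)$ among branches of depth $k$. If $y,z\preceq x$ and $H(Gy)=H(Gz)\ge H(Gx)-\ell$, then $\operatorname{dist}(Gy,Gz)<\varepsilon$.*

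*Proof.* Applying (H2) to the maximum gives, for every point $x'$,
$$H(Gx')-H(Gx)\le H(x')-H(x)+C_0.$$
So $H\ge H(x)-\ell-C_0$ on the horizontal hypersurface $\Sigma=G^{-1}(S_{H(Gy)})$, which contains $y$ and $z$. The vertical arcs from $y$ and $z$ to $x$ therefore have bounded length. Their points reach $\Sigma$ in bounded time under the backward flow of $X$. Projecting in this way, we obtain a path in $\Sigma$ from $y$ to $z$ whose length is bounded in terms of $\ell$ alone. The map $G$ contracts this path by $\sigma^{-k}$. ∎

The symmetric statement holds for curves ascending from $x$, with the minimising branch.

**Proposition 4.3.** *If $\gamma\in\Gamma_0$ has word length at most $R\geq2$, then there is a branch $G$ of depth $O(\log R)$ with $\operatorname{dist}(Go,G\gamma o)=O(\log R)$.*

*Proof.* A *zigzag* is a chain
$$p\preceq x_1\succeq y_1\preceq x_2\succeq\dots\succeq y_m\preceq p'.$$
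Its *turning points* are the tops $x_i$ and the bottoms $y_i$. When $m=0$, it is just the relation $p\preceq p'$. We shorten a zigzag in stages, applying a branch of a fixed depth $k$ at each stage.

*The cost.* Put $\ell=2C_1+3$ and $L=C_1+2$. Let $\varepsilon$ be so small that either end of a steep arc of height at least $1$ can be moved by $\varepsilon$. Take $k$ from Lemma 4.2, and let $\theta>0$ be small. Implied constants in $O(\theta)$ may depend on all earlier choices.

At stage $j$, set $s=H^*+jk\bar t$, $\psi=\theta^{-1}\sinh(\theta s)$ and $w=\cosh(\theta s)$. Let $W$ be the sum of $w$ over the turning points, and define
$$\text{cost}=\sum_{i=1}^m\big(\psi(x_i)-\psi(y_i)\big)+LW.$$
Up to terms involving only $p$ and $p'$, the sum is half the total variation of $\psi$ along the chain. We have $LW\le\text{cost}\le(L+\theta^{-1})W$.

Apply a branch $G$ of depth $k$. By (4.1), the value of $s$ at each turning point changes by a bounded amount with mean zero over $G$. By Taylor's formula, the mean cost increases by at most $O(\theta)W$.

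*A move.* Assume throughout that, after $G$ is applied, $p$ lies more than $\ell+1$ below every turning point and $p'$ more than $\ell+1$ above. Let $x$ be a top with neighbours $y$ and $z$, and suppose that $G$ maximises $H(Gx)$. Label the neighbours so that $H(Gy)\ge H(Gz)$. The arcs from $Gy$ and $Gz$ to $Gx$ are steep. Write $w=w(x)$. There are two cases.

(i) Both arcs have height at least $\ell$. By Lemma 4.2, their points at height $H(Gx)-\ell$ are $\varepsilon$-close. So these points have a common upper bound $x'$ at height $H(Gx)-\ell+1$. Replace $Gx$ by $x'$. This lowers $s$ by a bounded amount which is at least $\ell-1-2C_1=2$. The cost falls by at least $(2-O(\theta))w$.

(ii) The arc from $Gy$ has height less than $\ell$. By Lemma 4.2, $Gy$ is $\varepsilon$-close to the point of the other arc at the same height. If $H(Gz)\le H(Gy)-1$, put $z'=Gz$. Otherwise, continue that arc downwards along a centre curve to a point $z'$ at height $H(Gy)-1$. In both cases $z'\preceq Gy$ and $z'\preceq Gz$.

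Replace the subchain $(Gy,Gx,Gz)$ by $(Gy,z',Gz)$, and then discard the points at which the chain no longer turns. By the assumption on the ends, $y\neq p$, and $z'=Gz$ if $z=p$. The number of turning points falls by two. Half the total variation grows by at most
$$\psi(Gz)-\psi(z')\le(1+2C_1+O(\theta))w.$$
So the cost falls by at least $(2L-1-2C_1-O(\theta))w=(3-O(\theta))w$.

In either case the cost falls by at least $w(x)$ when $\theta$ is small. There is a symmetric move at a bottom, available when $G$ is the minimising branch.

*One stage.* Select every third turning point, in such a way that the selected points carry weight at least $W/3$. Moves at these points involve disjoint triples and keep the two ends of each triple fixed. So they can be made together, with the discarding done last, and their gains add.

Each selected point has its move available for at least one of the $d^k$ branches. The mean gain is therefore at least $d^{-k}W/3$. Fix $\theta$ so small that this is at least twice the mean loss $O(\theta)W$. Then some branch, followed by its moves, multiplies the cost by at most a fixed factor less than $1$.

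*Conclusion.* Join $o$ to $\gamma o$ by a zigzag with $O(R)$ turning points, all at bounded height. Extend it down the $X$-orbit of $o$ to a point $p$, and up the $X$-orbit of $\gamma o$ to a point $p'$. The initial cost is $O(R)$. After $O(\log R)$ stages the cost is less than $L$, which forces $m=0$.

Each stage changes heights by a bounded amount. So the assumption on the ends holds at every stage if $p$ and $p'$ start at heights $\mp C\log R$. For the resulting branch $G$ we have
$$Go\succeq Gp\preceq Gp'\succeq G\gamma o,$$
and all four points have height $O(\log R)$. Hence $\operatorname{dist}(Go,G\gamma o)=O(\log R)$. ∎

*Proof of Proposition 4.1 for $\lambda=1$.* There are polynomially many branches of depth $O(\log R)$. For each one, the points $G\gamma o$ are $R^{-C}$-separated, and a ball of radius $O(\log R)$ has volume at most $R^C$. By Proposition 4.3, $\Gamma_0$ has polynomial growth. ∎

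## 5. The linearisation

In this section we show that, on a finite cover and for an iterate, $\varphi$ is induced by a model.

In a finitely generated, torsion-free, virtually nilpotent group, the Fitting subgroup is nilpotent of finite index and contains every nilpotent subgroup of finite index [Dek96]. It therefore equals its own preimage under any injective endomorphism whose image has finite index.

If $\lambda\neq1$, the Fitting subgroup of $\Gamma$ thus defines an admissible cover. If $\lambda=1$, let $\Gamma_1$ be the Fitting subgroup of $\Gamma_0$, and choose $\tau$ with $\chi(\tau)=1$. The group $\Gamma/\Gamma_1$ is finite-by-cyclic. So for some $m$, all its elements with $\chi=1$ have the same $m$th power, which is central. Then $\langle\Gamma_1,\tau^m\rangle$ defines an admissible cover.

We pass to these covers. The function $H$ is still a height function, and Proposition 3.3 holds there with the same $\lambda$ and $\chi$.

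**Lemma 5.1.** *If $\lambda\neq1$, the extension $\Phi$ of $\varphi$ to the Malcev completion $N$ of $\Gamma$ is a nilmanifold model with centre eigenvalue $\lambda$.*

*Proof.* Suppose $\lambda>1$. On the abelianisation $H_1(M;\mathbb R)$, the eigenvalue $\lambda$ is simple and the others are larger in modulus. The remaining eigenvalues of $\Phi$ are products of two or more of these, so they are also larger.

Suppose $\lambda<1$. Extend $\chi$ to $N$, and let $N_0$ be its kernel. We must show that $A=\Phi|_{N_0}$ is expanding. If it is not, there is a non-zero homomorphism $\eta:N_0\to\mathbb C$ with $\eta A=a\eta$ and $|a|\le1$.

Take a smooth equivariant map $\tilde M\to N$. Using any one-parameter subgroup complementary to $N_0$, let $\nu:\tilde M\to N_0$ be its $N_0$-coordinate. On each slab $\{|H|\le C\}$, the function $u=\eta\nu$ is Lipschitz and $u\circ F-au$ is bounded. Also, $\nu:S_0\to N_0$ is a quasi-isometry for the intrinsic metrics. A coarse inverse is given by an equivariant map $N\to\tilde M$ followed by projection along $X$.

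Let $D\subset S_0$ be a unit disc. Its iterates stay in a fixed slab, so $u$ varies by $O(k)$ on $F^k(D)$, and hence on the projection of $F^k(D)$ to $S_0$. By (H1), this projection contains a ball of radius $\sigma^k/C$. Since $\eta\neq0$, the function $u$ varies exponentially on such a ball, which is a contradiction. ∎

Now let $\lambda=1$. Rescale so that $\chi(\Gamma)=\mathbb Z$, and write $\Gamma=\Gamma_0\rtimes\langle\tau\rangle$ with $\chi(\tau)=1$. Let $N_0$ be the Malcev completion of $\Gamma_0$. Let $A$ and $B$ be the automorphisms of $N_0$ induced by $\varphi$ and by conjugation by $\tau$. Since $\varphi(\tau)=\gamma_0\tau$ with $\gamma_0\in\Gamma_0$, they commute on the abelianisation. A *joint eigenvalue* is a pair $(a,b)$ such that $\eta A=a\eta$ and $\eta B=b\eta$ for some non-zero homomorphism $\eta:N_0\to\mathbb C$.

We need the space $\mathcal L$ of centre curves in $\tilde M$. We parametrise them by height and use the topology of locally uniform convergence. The Kneser–Hukuhara theorem states that the solutions of a bounded continuous differential equation through a given point form a compact connected set in this topology (see [Gór00]). It applies on $M$ after embedding $M$ in Euclidean space and extending the vector field by nearest point projection. Consequently:

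**(K)** The centre curves meeting a compact connected set form a compact connected subset of $\mathcal L$. In particular, $\mathcal L$ is connected.

Fix a joint eigenvalue $(a,b)$. Suppose that $U:\mathcal L\to\mathbb C$ is continuous and satisfies, for all $\gamma\in\Gamma_0$,
$$U(\gamma c)=U(c)+\eta(\gamma),\qquad U(\tau c)=bU(c),\qquad U(Fc)=aU(c)+\text{const}.\tag{5.1}$$
Define
$$r(x,\rho)=|b|^{-H(x)}\operatorname{diam}\{U(c):\operatorname{dist}(x,c)\le\rho\},\qquad \kappa_k(x)=|a|^k|b|^{H(x)-H(F^kx)}.$$
Both are $\Gamma$-invariant in $x$, and $r(\cdot,\delta)$ is bounded. By (5.1) and Lemma 2.1,
$$r(F^kx,0)=\kappa_k(x)\,r(x,0),\qquad r(F^kx,\delta)\le\kappa_k(x)\,r(x,\sigma^{-k}\delta).\tag{5.2}$$

**Lemma 5.2.** *There is a rational number $t$ such that $|a|>|b|^t$ for every joint eigenvalue $(a,b)$.*

*Proof.* Given $(a,b)$ and $\eta$, use a partition of unity to construct a smooth $u:\tilde M\to\mathbb C$ with $u(\gamma x)=u(x)+\eta(\gamma)$ for $\gamma\in\Gamma_0$ and $u(\tau x)=bu(x)$. Then $|du|\le C|b|^H$. The function $e=u\circ F-au$ is $\Gamma_0$-invariant, and $e(\tau x)=be(x)+\eta(\gamma_0)$.

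Suppose first that $|b|=1$. Then $u$ is Lipschitz and $|e|\le C(1+|H|)$. Assume that $|a|\le1$, and let $\gamma$ and $G$ be as in Proposition 4.3. Summing the errors along the branch gives
$$|\eta(\gamma)|=|u(\gamma o)-u(o)|\le|u(G\gamma o)-u(Go)|+O(\log^2R)=O(\log^2R).$$
This fails for the powers of any element on which $\eta\ne0$. Hence $|a|>1$.

Now suppose that $|b|\ne1$. Then $e$ equals a constant plus $O(|b|^H)$. Let $U(c)$ be the limit of $u(c(s))$ as $s\to\pm\infty$, in the direction in which $|b|^s\to0$. It is continuous and satisfies (5.1), and $|U(c)-u(c(s))|\le C|b|^s$.

We claim that $\kappa_k(x)$ is bounded away from zero. Otherwise (5.2) gives $\inf r(\cdot,\delta)=0$. By compactness, $U$ is then constant on the centre curves meeting some open ball. By Proposition 2.2, every centre curve has an image meeting this ball under some $\gamma F^{-k}$, with $\gamma\in\Gamma$. By (5.1), $U$ takes only countably many values. By (K) it is constant, contrary to $\eta\ne0$.

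Let $t_+$ and $t_-$ be the limits of $\frac1k\max(H\circ F^k-H)$ and $\frac1k\min(H\circ F^k-H)$. The claim gives $|a|\ge|b|^{t_\pm}$ for all joint eigenvalues with $|b|\neq1$. If $t_-<t_+$, any rational $t$ strictly between them works.

It remains to treat $t_-=t_+=t$. It suffices to exclude $|a|=|b|^t$, since $t$ can then be perturbed to a rational number. Assume this equality. Let $D\subset S_0$ be a unit disc, and put $D_k=\tau^{-\lfloor kt\rfloor}F^k(D)$. On $D_k$ we have $|H|=o(k)$. By (5.1), $U$ varies by $O(1)$ over the centre curves meeting $D_k$. So $u$ varies by at most $e^{o(k)}$ on $D_k$, and also on its projection to $S_0$. By (H1), this projection contains a ball of radius $\sigma^ke^{-o(k)}$. As $\Gamma_0$ acts cocompactly on $S_0$ and $\eta\ne0$, this is a contradiction. ∎

Write $t=j/p$ with $p>0$, and replace $F$ by $\tau^{-j}F^p$. The new $A$ is expanding on the abelianisation, and hence on $N_0$. The equation $n=A(n)\gamma_0$ now has a solution $n\in N_0$, by the contraction principle. So $\tau'=n\tau$ is fixed by the extension of $\varphi$ to $N_0\rtimes\langle\tau\rangle$.

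Write $\tau'^m=n_m\tau^m$. Each coset $n_m\Gamma_0$ is a fixed point of the expanding map $A$ on $N_0/\Gamma_0$. There are finitely many such points, so two of the cosets coincide, and a non-trivial power of $\tau'$ lies in $\Gamma$. After passing to a cyclic cover and rescaling $H$, we may therefore assume that $\varphi(\tau)=\tau$. Then $A$ and $B$ commute, and $\varphi$ is induced by a suspension model.

## 6. Coherence and leaf conjugacy

In this section we prove Theorems A and B and Corollary C.

In every case, the universal cover of the model is a product $N_0\times\mathbb R$, and
$$\Phi(n,s)=(An,\lambda s).$$
For a nilmanifold model, the coordinates are $(n,s)\mapsto n\exp(sX_0)$, where $X_0$ is the centre eigenvector with $\chi(X_0)=1$. The centre leaves are the lines $\{n\}\times\mathbb R$, and $\Gamma$ acts by $\gamma(n,s)=(\gamma\cdot n,s+\chi(\gamma))$.

Choose a metric which is invariant under $\Gamma$ and under left translation by $N_0$, and which makes the two factors orthogonal. There is $\mu>\max\{1,\lambda\}$ such that $\Phi^{-k}$ contracts vectors tangent to the first factor by $C\mu^{-k}$.

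Let $\nu:\tilde M\to N_0$ be the first coordinate of a smooth equivariant map, and put $q=(\nu,H)$. Then $q$ is an equivariant Lipschitz quasi-isometry, and $qF$ is a bounded distance from $\Phi q$. By Lemma 3.4, $q$ descends to a homotopy equivalence.

**Proposition 6.1.** *There is a continuous, proper, $\Gamma$-equivariant surjection $\Psi:\mathcal L\to N_0$ with connected fibres and with $\Psi F=A\Psi$. The point $q(c(s))$ is a uniformly bounded distance from $(\Psi(c),s)$. If $\lambda\ne1$, then centre curves which meet have the same image under $\Psi$.*

*Proof.* Let $z_k$ be the point of $F^kc$ at height $0$. Then $Fz_k$ has bounded height, so it is a bounded distance from $z_{k+1}$. Thus $A\nu(z_k)$ and $\nu(z_{k+1})$ are a bounded distance apart, and
$$\Psi(c)=\lim_{k\to\infty}A^{-k}\nu(z_k)$$
converges uniformly. So $\Psi$ is continuous, $\Psi F=A\Psi$, and $\Psi(c)$ is a bounded distance from $\nu(c(0))$. In particular, $\Psi$ is proper.

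The limit is unchanged if $z_k$ is replaced by the point of $F^kc$ at height $\lambda^ks_k$, for any bounded sequence $s_k$. Indeed, the arc between the two points has length $O(\lambda^k)$. Its image under $\Phi^{-k}q$ lies in a fixed slab, and the projection of this image to $N_0$ has length $O(\lambda^k\mu^{-k})$.

Taking $s_k=-\chi(\gamma)$ shows that $\Psi$ is equivariant. The bound on distance at all heights then follows from the bound at height $0$.

Suppose $c$ and $c'$ meet at $x$. If $\lambda>1$, then $F^kx$ has height $O(\lambda^k)$, and we may compute both limits with this point. If $\lambda<1$, then $F^kx$ has bounded height, so $z_k$ and $z_k'$ are a bounded distance apart. In both cases $\Psi(c)=\Psi(c')$.

The image of $\Psi$ is closed, coarsely dense and invariant under the contraction $A^{-1}$. So it is all of $N_0$.

Finally, let $\Psi(c)=\Psi(c')=n$. Join $z_k$ to $z_k'$ by a path of bounded length. By (K), the centre curves meeting this path form a continuum. Its image under $F^{-k}$ contains $c$ and $c'$, and is mapped by $\Psi$ to within $C\mu^{-k}$ of $n$. By properness, these continua subconverge to a continuum in $\Psi^{-1}(n)$ containing $c$ and $c'$. ∎

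This proves Theorem A. We next ask when $\Psi$ is injective. The following lemma is where the step of $N$ enters.

**Lemma 6.2.** *Suppose $\Phi$ is a nilmanifold model of step at most two. For each $R$ there is $T$ such that, if $x$ and $y$ lie within $R$ of the same centre curve and $H(y)-H(x)\ge T$, then $x\preceq y$.*

*Proof.* By Corollary 2.3(b), there are $\gamma_1,\gamma_2$ with $x\preceq\gamma_1o$ and $\gamma_2o\preceq y$, through vertical arcs of bounded length. By Proposition 6.1, the element $\gamma=\gamma_1^{-1}\gamma_2$ has the form $g\exp(sX_0)g'$, with $g,g'$ bounded and $s$ large. We show that $\gamma\in\Gamma^+$. Note that $\log\gamma=O(s)$, and that the homology class of $\gamma$ is $s\bar X+O(1)$.

By Proposition 3.3, there are generators $g_1,\dots,g_m\in\Gamma^+$ of $\Gamma$ with $\bar X=\sum p_i[g_i]$ and all $p_i>0$. Modulo $[\Gamma,\Gamma]$, we can write $\gamma=\prod g_i^{2k_i+e_i}$ with $k_i=p_is/2+O(1)$ and $e_i\in\{0,1\}$.

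Put $J=\lfloor s^{2/3}\rfloor$. Choose a word $v$ in which each $g_i$ occurs $k_i$ times, and which contains disjoint subwords $g_i^Jg_j^J$ for all ordered pairs $i\ne j$. Let $\bar v$ be $v$ written backwards, and put $\gamma'=v\bar v\prod g_i^{e_i}$. In the palindrome $v\bar v$, the brackets of the Campbell–Hausdorff formula cancel. Hence $\log\gamma'=O(s)$.

It follows that $\gamma'^{-1}\gamma$ is a product of the central commutators $[g_i,g_j]$, over ordered pairs, with exponents between $0$ and $Cs\le J^2$. Transposing two adjacent letters multiplies a word by one such commutator. So rearranging the subwords $g_i^Jg_j^J$ turns $\gamma'$ into a word without inverses which represents $\gamma$. ∎

**Proposition 6.3.** *The map $\Psi$ is injective in each of the following cases:*

- *$\lambda\le1$;*
- *$\lambda>1$ and $N$ has step at most two;*
- *$\lambda>1$ and $f$ is absolutely partially hyperbolic;*
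- *$\lambda>1$ and $f$ is dynamically coherent.*

*Proof.* Suppose that $\Psi(c)=\Psi(c')$ and $c(s)\ne c'(s)$. Evaluating the fibre at height $s$ gives a non-trivial continuum $Z\subset S_s$. The set $F^k(Z)$ has intrinsic diameter at least $\sigma^k/C$ in the horizontal hypersurface $F^k(S_s)$.

Each $X$-orbit meets this hypersurface once. So points of it which are close in $\tilde M$ are also intrinsically close. Hence $F^k(Z)$ contains at least $\sigma^k/C$ uniformly separated points. It also lies a bounded distance from $F^kc$, by Proposition 6.1. Comparing volumes, we find that $H$ varies by at least $\sigma^k/C$ on $F^k(Z)$.

If $\lambda\le1$, this variation is $O(k)$, which is a contradiction. If $\lambda>1$, it is $O(\lambda^k)$. In the absolute case this is again a contradiction: long centre arcs grow at rate $\lambda$, so $\lambda\le\max\|Df|_{E^c}\|<\sigma$. If the step is at most two, Lemma 6.2 gives a vertical curve joining two distinct points of $F^k(S_s)$, which is impossible.

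Finally, let $\lambda>1$, and suppose $f$ has an invariant centre foliation. Let $c,c'$ be leaves with $\Psi(c)=\Psi(c')$. Join $(F^kc)(0)$ to $(F^kc')(0)$ by a chain of boundedly many points, with consecutive points at most $\delta$ apart. Apply $F^{-k}$. As $\lambda>1$, the heights remain bounded. By Lemma 2.1, each point is now within $\sigma^{-k}\delta$ of the leaf through the previous one. By uniform continuity of the foliation, $\operatorname{dist}(c(0),c'(0))$ is arbitrarily small, so $c=c'$.

Thus $\Psi$ is injective on leaves. By the last statement of Proposition 6.1, any centre curve has the same image as every leaf that it meets. It is therefore a leaf, and $\Psi$ is injective. ∎

**Proposition 6.4.** *If $\Psi$ is injective, then $E^c$ is uniquely integrable.*

*Proof.* For $\lambda\ne1$ this follows from Proposition 6.1, so let $\lambda=1$. The proper bijection $\Psi$ is a homeomorphism. The map $(n,s)\mapsto\Psi^{-1}(n)(s)$ is continuous and equivariant, and so it is uniformly continuous.

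Fix a joint eigenvalue $(a,b)$, with homomorphism $\eta$. Then $U=\eta\Psi$ satisfies (5.1). Let $y$ have height in $[0,1]$, and let $I\subset N_0$ be the image under $\Psi$ of the curves through $y$. By uniform continuity, the image of the curves passing within $\delta$ of $y$ contains a neighbourhood of $I$ of a fixed radius. So there is $\varepsilon>0$ with
$$r(y,\delta)\ge r(y,0)+\varepsilon.$$
By $\Gamma$-invariance, this holds for all $y$. Taking $y=F^kx$ and using (5.2) gives
$$\varepsilon\le\kappa_k(x)\big(r(x,\sigma^{-k}\delta)-r(x,0)\big).$$
For fixed $x$ the difference on the right tends to zero, so $\kappa_k(x)\to\infty$. Since $\kappa$ is a continuous multiplicative cocycle over a compact space, it grows uniformly exponentially.

Put $j_k=\lfloor H(F^kx)\rfloor=O(k)$. The joint eigenvalues of $A$ and $B$ on the Lie algebra of $N_0$ are products of those on the abelianisation. Triangularise $A$ and $B$ simultaneously, in blocks with constant diagonals. The growth of $\kappa$ then shows that the inverse of $B^{-j_k}A^k$ tends to zero on the Lie algebra.

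Now let $c$ and $c'$ pass through $x$. The curves $\tau^{-j_k}F^kc$ and $\tau^{-j_k}F^kc'$ meet at a height in $[0,1]$. So $B^{-j_k}A^k\big(\Psi(c)^{-1}\Psi(c')\big)$ is bounded. Hence $\Psi(c)=\Psi(c')$, and $c=c'$. ∎

*Proof of Theorem B.* In each of the stated cases, Propositions 6.3 and 6.4 show that $\Psi$ is a bijection, and that each $x$ lies on a unique centre curve $c_x$. By uniqueness, $c_x$ depends continuously on $x$. Define
$$h(x)=(\Psi(c_x),H(x)).$$
Since $H$ parametrises every centre curve, $h$ is a continuous equivariant bijection onto $N_0\times\mathbb R$. It descends to a homeomorphism $M\to M_\Phi$, which is a leaf conjugacy because $\Psi F=A\Psi$. Conversely, unique integrability implies coherence. ∎

*Proof of Corollary C.* Transitive and volume preserving maps are non-wandering, so they have no periodic centre repeller by Proposition 2.2. Item 1 follows from Theorem A. Item 2 follows from Theorem B, since nilmanifolds of dimension three have step at most two.

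For item 3, the model is a power of the linearisation, acting on a finite cover. So the linearisation is partially hyperbolic. Let $\pi^u$ be the linear projection to its unstable subspace $N_0$ along the centre, and let $A$ now be its restriction to $N_0$. For a lift $F$ of the original map, the Franks map $\lim A^{-k}\pi^uF^k$ is $\mathbb Z^n$-equivariant and intertwines $F$ with $A$. By Proposition 6.1, it agrees with $x\mapsto\Psi(c_x)$ up to a translation.

The function $H$ is a bounded distance from a linear function, so every deck translation preserves the orientation of $E^c$. We may therefore average $H$ over the deck group of the finite cover to make it $\mathbb Z^n$-equivariant. The Franks map and this average together define a leaf conjugacy on $\mathbb T^n$. ∎

## 7. Maps without a leaf conjugacy

In this section we prove Theorem D. Both constructions adapt the mechanism of [RHRHU16, HSW19, HH22b], in which a shear of constant sign joins two regions where the centre points in different directions.

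*Proof of Theorem D(1).* Let $g\geq2$ be the genus. Take a hyperbolic automorphism of $\mathbb T^2$ with eigenvalues $\Lambda^{\pm1}$, where $\Lambda>4$, and with at least $2g-2$ fixed points. Apply Smale's derived-from-Anosov construction at $2g-2$ of them (see [Rob99]).

The resulting diffeomorphism preserves the oriented linear stable foliation, and expands transversely to it by $\Lambda$. We may take it to be $z\mapsto\Lambda z$ near each of the new sources. It contracts the stable direction uniformly along orbits which avoid a fixed neighbourhood of the sources.

Let $\Sigma\to\mathbb T^2$ be a double cover branched over the sources. It has genus $g$. After taking a power and renaming $\Lambda$, the map lifts to a diffeomorphism $\psi$ of $\Sigma$. Near each branch point, $\psi(w)=\pm mw$ with $m=\sqrt\Lambda>2$. Let $\beta:\Sigma\to S^1$ be the lift of a coordinate function on $\mathbb T^2$. Away from the branch points, $d\beta$ has constant non-zero sign on the oriented stable direction. Define
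$$f(x,y)=(\psi(x),\,2y+\beta(x)).$$

Let $V$ be a union of small round discs about the branch points, so that $\psi^{-1}(V)\subset V$. An orbit segment $x_0,\dots,x_{k-1}$ has its first $j$ points in $V$ and its remaining $i=k-j$ points outside. Let $\epsilon$ be the factor by which the stable direction is contracted along the last $i$ points; it is exponentially small in $i$. The derivatives are triangular, so
$$|\det Df^k|\asymp(2m^2)^j(2\Lambda)^i\epsilon,\qquad \|Df^k\|\le Cm^j\Lambda^i.$$

Suppose $i>0$, and let $v$ be a unit stable vector at $x_k$. The $S^1$-component of $Df^{-k}(v,0)$ is
$$-\sum_{r=0}^{k-1}2^{-r-1}\,d\beta(D\psi^{r-k}v).$$
All the terms have the same sign. The term $r=j$ gives $\|Df^{-k}\|\ge 2^{-j}\epsilon^{-1}/C$. If $i=0$, the same bound follows from a vector tangent to $S^1$.

The singular values $s_1\ge s_2\ge s_3$ of $Df^k$ therefore satisfy
$$s_2\ge m^j2^i/C,\qquad s_2/s_3\ge(m/2)^j(2^i/\epsilon)/C.$$
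Both bounds are uniformly exponential in $k$. The derivative $Df$ does not depend on $y$, so it is a linear cocycle over the homeomorphism $\psi$. By [BG09, Theorem A], a uniform exponential gap between consecutive singular values of such a cocycle gives a dominated splitting of that index. Its weak line is $E^c$, and the bound on $s_2$ shows that $f$ is partially hyperbolic. ∎

The second example rests on the failure of Lemma 6.2 in step three. It was suggested by the rigid curves of Engel structures [BH93].

*Proof of Theorem D(2).* Let $M$ be the quotient of $\mathbb R^4=\{(x,z,w,y)\}$ by the integer translations in $(x,z,w)$ and the map
$$(x,z,w,y)\mapsto(x,\;z+x,\;w+2z+x,\;y+1).$$
This is a nilmanifold of step three. The map $\Phi(x,z,w,y)=(2x,6z,18w,3y)$ descends to $M$. So do the vector fields $X_0=\partial_x+y\partial_z+y^2\partial_w$ and $W=\partial_w$, and $D\Phi$ multiplies them by $2$ and $18$. Let $E$ be the plane field they span. It is the common kernel of $dy$ and $\vartheta=dz-y\,dx$.

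*The map.* Choose a smooth family of circle coverings $g_y(w)=18w+\xi(y,w)$ with $0<g_y'<54$. We require that $\xi=0$ for $|y|\ge\frac17$, that $g_y=g_0$ for small $|y|$, and that $g_0$ is odd. We also require small intervals $J'\subset\operatorname{int}J$, symmetric about $0$, such that
$$g_0(w)=w/2\text{ on }J',\qquad g_0(J)\subset\operatorname{int}J',\qquad g_0'>2\text{ outside }\operatorname{int}J.$$
Define
$$f=\Phi+\xi(y,w)\,(1,3y,1,0)\quad\text{for }|y|\le\tfrac16,$$
and $f=\Phi$ elsewhere. Then $f^*dy=3\,dy$ and $f^*\vartheta=6\vartheta+3\xi\,dy$. So $E$ is invariant, and $Df$ is triangular on $TM/E$ with diagonal entries $3$ and $6$.

*Partial hyperbolicity.* Put $c(y)=\operatorname{dist}(y,\mathbb Z)^2$, and use the continuous frame
$$V=X_0-c(y)W,\qquad U=-V-W$$
of $E$. Let $e=18c(y)-2c(3y)$. Then $0\le e\le\frac92$, and $e=0$ exactly when $|y|\le\frac16$ modulo $1$. Write $g'=g_y'(w)$ in this region and $g'=18$ elsewhere. In this frame,
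$$Df|_E=\begin{pmatrix}2+e&16-e\\ e&g'-e\end{pmatrix}.$$
The entries are non-negative, and the determinant is $2g'$. We perturb the positive cone to make it strictly invariant.

Choose a continuous $h_0:S^1\to[-1,1]$ which equals $1$ outside $J$, is non-negative outside $J'$, and equals $-1$ on $g_0(J)$. Then $h_0g_0'/2>h_0\circ g_0$ everywhere. For $|y|\le\frac12$, put
$$h=\zeta(y)h_0(w)-C|y|^3,$$
where $\zeta$ equals $1$ near $0$ and vanishes near $\pm\frac12$. This defines a continuous function on $M$. Since $g'/2<27$, for large $C$ we have $hg'/2>h\circ f$ on the compact set $\{e=0\}$.

Consider the cone spanned by $V+\varepsilon hU$ and $U$, for small $\varepsilon>0$. The image of $U$ has both coordinates positive, so it lies inside the cone. The image of $V+\varepsilon hU$ has slope
$$\frac{e+\varepsilon h(g'-e)}{2+e+O(\varepsilon)}.$$
This exceeds $\varepsilon\,h\circ f$ near $\{e=0\}$ by the choice of $h$, and elsewhere because $e$ is bounded below. So the cone family is strictly invariant. Hence $E$ contains a continuous invariant line field $E^c$ which is dominated by $E/E^c$.

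As the matrices are non-negative, $\|Df^k|_E\|$ is at least a constant multiple of both $2^k$ and the product of the entries $g'-e$. Thus $E/E^c$ is expanded. Also $2g'/(g'-e)\le\frac83$, so $\|Df^k|_{E^c}\|\le C(8/3)^k$. Since $\frac83<3$, the bundle $TM/E$ dominates $E^c$ too. So $f$ is partially hyperbolic.

*Transitivity.* Let $K$ be a non-empty closed set with $f^{-1}K\subset K$. Its projection to the $y$-circle is closed and backward invariant under tripling, so it is the whole circle. Thus $K$ meets the invariant fibre $\{y=\frac12\}$, on which $f$ is a linear expanding map. So $K$ contains this fibre and all its preimages, which are dense. Hence $K=M$. Applying this to the complement of the forward orbit of an open set shows that $f$ is transitive.

*Incoherence.* The lift of $g_0$ to $\mathbb R$ has fixed points $\pm w_1$ outside $J$. The two lines $\{y=z=0,\ w=\pm w_1\}$ are invariant under the natural lift $F$. They are tangent to $V$, which is the centre direction there because $g'>2$. So they are distinct centre curves fixed by $F$, and $\Psi$ sends both to the unique fixed point of $A$. Thus $\Psi$ is not injective. As $f$ is transitive and $\lambda=2$, Proposition 6.3 shows that $f$ is not dynamically coherent. ∎
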